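\documentclass[11pt,a4paper,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{lmodern,amsmath,amssymb,amsthm,mathtools,microtype}
\usepackage[margin=1in]{geometry}
\usepackage{enumitem}
\usepackage{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\E}{\mathbb E}\newcommand{\PP}{\mathbb P}
\newcommand{\C}{\mathbb C}\newcommand{\HH}{\mathbb H}\newcommand{\BB}{\mathbb B}
\newcommand{\XX}{\mathbb X}\newcommand{\NN}{\mathcal N}
\newcommand{\Xf}{X^{\mathrm f}}\newcommand{\bx}{\mathbf x}
\newcommand{\ii}{\mathrm i}\newcommand{\eps}{\varepsilon}\newcommand{\dd}{\,\mathrm d}
\DeclareMathOperator{\tr}{tr}\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\rank}{rank}\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\diag}{diag}
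\DeclareMathOperator{\im}{Im}\DeclareMathOperator{\re}{Re}
\setlist[enumerate]{leftmargin=*,itemsep=2pt,topsep=4pt}
\title[Uniform free deterministic equivalents]{Uniform Free Deterministic Equivalents for Matrices with Independent Rows}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}

\begin{abstract}
Let $X$ have $d$ independent centered isotropic rows of any length. We prove that $X$ can be replaced by a matrix of free circular elements in every self-adjoint polynomial or rational expression, in Kolmogorov distance and uniformly over all deterministic coefficients, if and only if quadratic forms of the rows concentrate. For rows of length $O(d)$ this is the projection condition known from the Marchenko--Pastur law and from skew-kernel matrices. The criterion follows from a finite-dimensional inequality. The number of negative eigenvalues of a Hermitian pencil with boundedly many terms is within $O(\kappa\log(ed/\kappa))$ of its free value, with exponential tails, where $\kappa\in[1,d]$ depends only on the row laws. The coefficients need no bound on their size, norm or condition number, and the limiting spectrum needs no regularity. A variance bound on quadratic forms gives the optimal Kolmogorov rate $\log d/d$ and averaged local laws for products of resolvents at every energy.
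\end{abstract}
\maketitle

\section{The uniform free equivalent}
When can a random matrix with independent rows be replaced by a matrix of free variables? Zhao \cite{Zhao} found the exact row condition for the skew-kernel matrices $Q^{1/2}XKX^{\mathsf T}Q^{1/2}$ with unrestricted $Q$ and $K$. We find it for all polynomial and rational expressions, and we compare eigenvalue counts down to a logarithmic number of eigenvalues.

Let $X$ be a real or complex $d\times N$ matrix with independent rows $x_1^*,\dots,x_d^*$, where $\E x_i=0$ and $\E x_ix_i^*=I_N$. The rows may have different laws and dependent coordinates. Let $\Xf$ be the $d\times N$ matrix of $*$-free standard circular elements in a tracial von Neumann algebra $(\mathcal M,\tau)$. For matrices over $\mathcal M$, $\Tr$ means $\Tr\otimes\tau$. For self-adjoint $H$ of size $n$, let $\mu_H$ be its spectral law under $n^{-1}\Tr$, and put
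\[
 \NN(H)=\Tr\mathbf 1_{(-\infty,0)}(H).
\]
We write $\|\cdot\|$ and $\|\cdot\|_2$ for the operator and Hilbert--Schmidt norms, and $d_{\rm K}$ for Kolmogorov distance.

A \emph{pencil with $m$ terms} has the form
\begin{equation}\label{eq:pencil}
 L(X)=L_0+\sum_{a=1}^m\bigl(R_aXS_a+S_a^*X^*R_a^*\bigr),\qquad L_0=L_0^*,
\end{equation}
with deterministic coefficients of any compatible finite sizes. An \emph{expression of length $m$} is built from deterministic matrices and at most $m$ occurrences of $X$ or $X^*$ by sums, products and inverses. Each inverse must exist almost surely at $X$ and be bounded at $\Xf$. An expression is self-adjoint if both of its values are.

For Hermitian $T$ put $\xi_i(T)=x_i^*Tx_i-\tr T$. Along a sequence $X=X_d$ with $N=N_d$, consider the two conditions
\begin{gather}
 \sup_{\|T\|_2\le1}\frac1d\sum_{i=1}^d\PP\bigl(|\xi_i(T)|>\eps\sqrt d\,\bigr)\longrightarrow0\qquad(\eps>0),\tag{QC}\label{eq:qc}\\
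 \sup_{ad\le\rank P\le d/4}\frac1d\sum_{i=1}^d\frac{\E|\xi_i(P)|}{\rank P}\longrightarrow0\qquad(0<a<1/4).\tag{PC}\label{eq:pc}
\end{gather}
The second, in which $P$ is an orthogonal projection, is the condition of \cite{Zhao}.

\begin{theorem}[Exact row criterion]\label{thm:main}
For any sequence $N_d$ the following are equivalent.
\begin{enumerate}[label=\textup{(\alph*)}]
\item The rows satisfy \eqref{eq:qc}.
\item For each $m$, $\sup_L d^{-1}\E|\NN(L(X))-\NN(L(\Xf))|\to0$, where $L$ ranges over all pencils with $m$ terms.
\item For every sequence of self-adjoint $d\times d$ expressions $H$ of bounded length,
\[
 d_{\rm K}(\mu_{H(X)},\mu_{H(\Xf)})\longrightarrow0
\]
almost surely, however the different dimensions are coupled.
\item For every sequence $H(X)=d^{-1/2}\Pi(XTX^*-\tr T)\Pi$, with $\Pi$ a coordinate projection and $T$ Hermitian with $\|T\|_2\le1$, the L\'evy distance between $\mu_{H(X)}$ and $\mu_{H(\Xf)}$ tends to zero in probability.
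\end{enumerate}
If $N_d=O(d)$, they are also equivalent to \eqref{eq:pc}, and in \textup{(d)} it suffices to take $T=P/\sqrt{\rank P}$ with $P$ a nonzero projection.
\end{theorem}
Thus weak convergence for one quadratic family forces Kolmogorov convergence for all expressions, with coefficients that may contain any number of different scales.

The error in finite dimension is controlled by one number. Define
\begin{equation}\label{eq:kappa}
 \kappa=1\vee\sup_{c,T}\ \sum_{i=1}^d\left|\E\frac{c_i\xi_i(T)}{c_i\xi_i(T)+\ii}\right|,\qquad
 \Lambda=\kappa\log\frac{ed}{\kappa},
\end{equation}
where $c\in\mathbb R^d$ has norm at most one and $T$ is Hermitian with $\|T\|_2\le1$. Always $1\le\kappa\le d$. For a centered real variable $\xi$,
\begin{equation}\label{eq:second}
 \Bigl|\E\frac{\xi}{\xi+\ii}\Bigr|=\Bigl|\E\frac{\xi^2}{\xi+\ii}\Bigr|\le\E\xi^2 .
\end{equation}
Hence $\kappa\le1\vee\kappa_0$ whenever
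\begin{equation}\label{eq:var}
 \Var(x_i^*Tx_i)\le\kappa_0\|T\|_2^2\qquad(i\le d,\ T=T^*).
\end{equation}

\begin{theorem}[Finite-dimensional comparison of inertia]\label{thm:finite}
There is a constant $C_m$, depending only on $m$, such that for all $d$, $N$ and row laws, every pencil $L$ with $m$ terms and every $t\ge0$,
\[
 \PP\bigl(|\NN(L(X))-\NN(L(\Xf))|>C_m(\Lambda+t)\bigr)\le e^{-t}.
\]
\end{theorem}

\begin{corollary}[Counting functions and traces]\label{cor:K}
Let $H$ be a self-adjoint $n\times n$ expression of length $m$. With probability at least $1-e^{-t}$,
\begin{equation}\label{eq:K}
 d_{\rm K}(\mu_{H(X)},\mu_{H(\Xf)})\le C_m\,\frac{\Lambda+\log n+t}{n}.
\end{equation}
If $F$ is an $n\times n$ expression of length $m$ whose two values have norm at most $M$, then with the same probability
\begin{equation}\label{eq:trace}
 |\Tr F(X)-\Tr F(\Xf)|\le C_mM(\Lambda+\log n+t).
\end{equation}
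\end{corollary}
Under \eqref{eq:var} with bounded $\kappa_0$ and $n=d$, the rate in \eqref{eq:K} is $\log d/d$. This order is optimal, and so is the linear dependence on $\kappa$ up to the logarithm (Section~\ref{sec:examples}).

Asymptotic freeness of Gaussian matrices is due to Voiculescu \cite{Voi}. The reference $H(\Xf)$ is a free deterministic equivalent in the sense of Speicher and Vargas \cite{SV}. Bai and Zhou \cite{BZ} derived the Marchenko--Pastur law from concentration of quadratic forms, and Yaskov \cite{Y16} proved necessity for projected samples. The averaging over rows with a common test, and the aim of uniformity in unbounded inputs, come from \cite{Zhao}. That paper treats one quadratic model through smoothed responses.

For general polynomials, Banna and Mai \cite{BM} obtained power-law Kolmogorov rates with GUE inputs. Erd\H os, Kr\"uger and Nemish \cite{EKN} proved bulk local laws with Wigner inputs under conditions on the linearization. Guionnet, Huang and Wang \cite{GHW} prove bulk universality for noncomposite Wigner polynomials outside finitely many energies. With dependent coordinates, \cite{LP} gives global laws for linearizations under boundedness and stability hypotheses. Optimal local laws for sample covariance matrices on regular spectral domains are proved in \cite{FMPW,MM}, assuming that quadratic forms concentrate with overwhelming probability. Our theorems need none of these hypotheses. They do not give the local statistics of \cite{GHW} or the estimates in individual directions of \cite{FMPW,MM}, and they do not locate the extreme $O(\Lambda)$ eigenvalues.

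The proof starts from $\Xf$ and restores the true rows in random order, following the imaginary part of a free log-determinant. Its spectral parameter is an $m\times m$ matrix, chosen so that it smooths about $\Lambda$ eigenvalues. In the norms attached to this parameter every estimate is independent of the coefficients. When $k$ circular rows remain, the next exchange costs $O(\kappa/k)$. Exposing one vector at a time while averaging the others recalls interlacing families \cite{MSS}. The shift in Section~\ref{sec:row} is a discrete form of the method of characteristics \cite{SW}, and extracting stability from the Ward identity follows \cite{AEK}.

Throughout, $C$ and $O(\cdot)$ depend only on $m$.

\subsection{Linearization}
The min--max principle holds for matrices over $\mathcal M$. Therefore $\NN$ is invariant under invertible congruences and additive under Schur complementation. Deleting $k$ rows and the same columns lowers it by an amount in $[0,k]$.

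\begin{proof}[Proof of Corollary~\ref{cor:K} from Theorem~\ref{thm:finite}]
We recall the usual linearization \cite{HT,HMS}. Every expression is $\beta\mathcal L^{-1}\gamma$, where $\beta,\gamma$ are deterministic and $\mathcal L$ is invertible and affine, with the same number of occurrences of $X,X^*$. Indeed, constants need only $\mathcal L=I$, and sums use direct sums. The variable $X$, a product and an inverse use, respectively,
\[
 \begin{pmatrix}I&-X\\0&I\end{pmatrix},\qquad
 \begin{pmatrix}\mathcal L_1&-\gamma_1\beta_2\\0&\mathcal L_2\end{pmatrix},\qquad
 \begin{pmatrix}0&\beta\\ \gamma&-\mathcal L\end{pmatrix}.
\]
For self-adjoint $H=\beta\mathcal L^{-1}\gamma$, a Schur complement gives
\begin{equation}\label{eq:lin}
 \NN\begin{pmatrix}-2s&\beta&\gamma^*\\ \beta^*&0&-\mathcal L^*\\ \gamma&-\mathcal L&0\end{pmatrix}
 =\NN(H-s)+\operatorname{size}\mathcal L ,
\end{equation}
both at $X$ and at $\Xf$. The matrix on the left is a pencil with $m$ terms. Apply Theorem~\ref{thm:finite} to $H-s$ and $s-H$ at the quantiles of $\mu_{H(\Xf)}$ of levels $j/n$, $1\le j\le n$. A union bound and monotonicity give \eqref{eq:K}. Integration by parts, applied to $\re F$ and $\im F$, gives \eqref{eq:trace}.
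\end{proof}

We next isolate the random part of a pencil. Let
\[
 \mathcal H=\C^{n'}\oplus(\C^m\otimes\C^d)\oplus(\C^m\otimes\C^N).
\]
Let $E_i=I_m\otimes e_i$ map $\C^m$ into the second summand, and let $\bx_i=I_m\otimes x_i$ map it into the third. Put $\XX=\sum_i(E_i\bx_i^*+\bx_iE_i^*)$, and define $\XX^{\rm f}$ from $\Xf$ in the same way. The pencil \eqref{eq:pencil} equals $L_0+W^*\XX W$ for a deterministic map $W$ into the last two summands. It is the Schur complement of the lower two-by-two block in
\[
 \begin{pmatrix}L_0&-W^*&0\\-W&0&I\\0&I&\XX\end{pmatrix}.
\]
That block is congruent to $\left(\begin{smallmatrix}0&I\\I&0\end{smallmatrix}\right)$. It therefore suffices to prove Theorem~\ref{thm:finite} for $L(X)=A_0+\XX$, where $A_0$ is an arbitrary Hermitian matrix on $\mathcal H$ and $n'$ is arbitrary.

\subsection{The free reference and its Dyson equation}
Fix a deterministic $A$ on $\mathcal H$ with $\im A\succ0$, and let $\HH=\{u\in M_m(\C):\im u\succ0\}$. For $J\subset[d]$ let $\XX^{(J)}$ have circular rows at the labels in $J$ and the true rows elsewhere. Thus $\XX^{([d])}=\XX^{\rm f}$ and $\XX^{(\varnothing)}=\XX$. For a pair $w=(u,v)$ of $m\times m$ matrices put
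\[
 [w]=\sum_{i\in J}E_iuE_i^*+v\otimes I_N,\qquad
 B_J=A+\sum_{i\notin J}(E_i\bx_i^*+\bx_iE_i^*),
\]
where $v\otimes I_N$ acts on the third summand. Define the partial traces by
\[
 \Tr(G[w])=\tr\bigl((\tr_JG)u\bigr)+\tr\bigl((\tr_NG)v\bigr).
\]
Isotropy gives $\E\,\bx_i^*G\bx_i=\tr_NG$ for deterministic $G$. With the principal logarithm, set
\begin{align*}
 \Phi_J(b)&=\Tr\log\bigl(A+\XX^{(J)}+[(0,b)]\bigr),& u_J(b)&=-\partial_b\Phi_J(b),\\
 \Psi_J(w)&=\Tr\log(B_J+[w])+\tr u(v-b),& G(w)&=(B_J+[w])^{-1}.
\end{align*}
The function $\Phi_J$ is holomorphic near $\{\im b\succeq0\}$. There $u_J(b)$ is minus the partial trace of the expected resolvent, so $u_J(b)\in\HH$. The gradient of $\Psi_J$ is
\begin{equation}\label{eq:grad}
 \partial_u\Psi_J=\tr_JG(w)+v-b,\qquad \partial_v\Psi_J=\tr_NG(w)+u .
\end{equation}

We use the following standard result. Let $S$ be a self-adjoint matrix whose entries are linear combinations of free semicircular elements, and put $\eta(G)=(\mathrm{id}\otimes\tau)(SGS)$. If $\im B\succ0$, then $(\mathrm{id}\otimes\tau)(B+S)^{-1}$ solves $G^{-1}=B-\eta(G)$ \cite{Lehner,HT}, and it is the only solution with $\im G\prec0$ \cite{HRS}.

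\begin{lemma}[The critical point]\label{lem:crit}
For $b\in\HH$, the function $\Psi_J$ has exactly one critical point in $\HH^2$. Its first component is $u_J(b)$, and the critical value is $\Phi_J(b)$.
\end{lemma}
\begin{proof}
The circular rows have $\eta(G)=[(\tr_NG,\tr_JG)]$. By \eqref{eq:grad}, the critical points are the pairs $(-\tr_NG,\,b-\tr_JG)$ for which $G$ solves the Dyson equation with $B=B_J+[(0,b)]$. This proves uniqueness and identifies $u$. Now replace $A$ by $A+\ii sI$. Both $\Phi_J(b)$ and the critical value have $s$-derivative $\ii\Tr G$, and both are $\dim\mathcal H\cdot\log(\ii s)+o(1)$ as $s\to\infty$.
\end{proof}

Two elementary estimates will recur. If $G=M^{-1}$ and $\im M\succeq Y\succeq0$, the Ward identity gives
\begin{equation}\label{eq:ward}
 G^*YG\preceq-\im G,\qquad GYG^*\preceq-\im G,\qquad \|Y^{1/2}GY^{1/2}\|\le1 .
\end{equation}
If $f$ maps the unit ball of a complex normed space holomorphically into $\HH$, and $U=\im f(0)$, then for $\|z\|\le s<1$
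\begin{equation}\label{eq:harnack}
 \im f(z)\succeq\frac{1-s}{1+s}\,U,\qquad
 \|U^{-1/2}(f(z)-f(0))U^{-1/2}\|\le\frac4{1-s}.
\end{equation}
This is the Herglotz representation applied to the quadratic forms of $f$. Likewise, a holomorphic function with bounded imaginary part has bounded derivatives on smaller balls.

\section{Stability at every energy}\label{sec:stability}
Fix $J$ and $b\in\HH$, and write $\Psi=\Psi_J$. For $w=(u,v)\in\HH^2$ put $U=\im u$ and $V=\im v$. For a pair $\delta=(\delta_1,\delta_2)$ set
\[
 \hat\delta=(U^{-1/2}\delta_1U^{-1/2},\,V^{-1/2}\delta_2V^{-1/2}),\qquad \|\delta\|_w=\|\hat\delta\|_2 .
\]
Linear and bilinear forms carry the dual norms. The ball $\BB_s=\{w':\|w'-w\|_w<s\}$ lies in $\HH^2$ for $s\le1$.

The parameter $b$ enters only one of the equations \eqref{eq:grad}. The next lemma shows that it stabilizes both.

\begin{lemma}[Lower bound for the Hessian]\label{lem:hess}
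Suppose $r>0$, $\im b\succeq rU^{-1}$ and $\|\nabla\Psi(w)\|_w\le r/4$. Then for every $\delta$,
\[
 \|\nabla^2\Psi(w)[\delta,\cdot\,]\|_w\ge(r/8)\|\delta\|_w .
\]
\end{lemma}
\begin{proof}
For $S\in GL_m(\C)$, congruence by $I\oplus(S\otimes I)\oplus((S^*)^{-1}\otimes I)$ sends $(u,v)$ to $(SuS^*,(S^*)^{-1}vS^{-1})$ and transforms $b$ like $v$. It preserves the norms and changes $\Psi$ by a constant. So we may assume $U=I$ and $V=\rho=\diag(\rho_j)$. Put $Y=[(I,\rho)]$ and $\hat G=Y^{1/2}G(w)Y^{1/2}$. By \eqref{eq:grad} and the hypotheses,
\[
 0\preceq-\im\tr_J\hat G\prec\Gamma_1:=\rho-r/2,\qquad
 -\im\tr_N\hat G\preceq\Gamma_2:=\rho+r/4 .
\]
Let $\Gamma=(\Gamma_1,\Gamma_2)$ act on pairs componentwise. By \eqref{eq:ward},
\[
 \|\hat G[\alpha]\|_2\le\|\Gamma^{1/2}\alpha\|_2,\qquad \|[\alpha]\hat G\|_2\le\|\alpha\Gamma^{1/2}\|_2 .
\]
Each inequality bounds $\mathcal B(\alpha,\alpha')=\Tr(\hat G[\alpha]\hat G[\alpha'])$ by Cauchy--Schwarz. Put $\alpha_z=\Gamma^{1/4-z/2}\alpha\Gamma^{z/2-1/4}$, and use the first bound on $\re z=1$ and the second on $\re z=0$. The three-lines theorem for $\mathcal B(\alpha_z,\alpha'_z)$ gives, at $z=1/2$,
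\begin{equation}\label{eq:threelines}
 |\mathcal B(\alpha,\alpha')|\le\|\Gamma^{1/4}\alpha\Gamma^{1/4}\|_2\,\|\Gamma^{1/4}\alpha'\Gamma^{1/4}\|_2 .
\end{equation}

The Hessian is $\nabla^2\Psi[\delta,\delta']=\tr(\delta_1\delta_2'+\delta_1'\delta_2)-\mathcal B(\hat\delta,\hat\delta')$. Given $\hat\delta=(\alpha_1,\alpha_2)$, choose $\hat\delta'=(\alpha_2^*,\alpha_1^*)$, and put $z_{jl}=|(\alpha_1)_{jl}|^2+|(\alpha_2)_{jl}|^2$. The first term of the Hessian is then $\sum\sqrt{\rho_j\rho_l}\,z_{jl}$. By \eqref{eq:threelines} the second has modulus at most
\[
 \sum_{j,l}\frac{\sqrt{\Gamma_{1,j}\Gamma_{1,l}}+\sqrt{\Gamma_{2,j}\Gamma_{2,l}}}2\,z_{jl}
 \le\sum_{j,l}\sqrt{(\rho_j-\tfrac r8)(\rho_l-\tfrac r8)}\,z_{jl}
 \le\sum_{j,l}\bigl(\sqrt{\rho_j\rho_l}-\tfrac r8\bigr)z_{jl},
\]
where both steps are Cauchy--Schwarz. Finally $\sum z_{jl}=\|\delta\|_w\|\delta'\|_w$.
\end{proof}

\begin{lemma}[Perturbing the critical value]\label{lem:perturb}
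Let $w$ be the critical point of $\Psi$. Let $h$ be holomorphic on $\BB_{1/4}$, with $\|\nabla h\|_w\le M$ and $\|\nabla^2h\|_w\le M$ there, where $M\ge1$. If $\im b\succeq rU^{-1}$ with $r\ge2^{11}M$, then $\Psi+h$ has a critical point $w_1\in\BB_{1/4}$ such that
\[
 |(\Psi+h)(w_1)-\Psi(w)-h(w)|\le\|\nabla h(w)\|_w^2 .
\]
\end{lemma}
\begin{proof}
For $w'=(u',v')\in\BB_{1/4}$ the norms at $w$ and $w'$ agree within a factor two, and $\im b\succeq(r/2)(\im u')^{-1}$. If $w'$ is critical for $\Psi+sh$ with $0\le s\le1$, then $\|\nabla\Psi(w')\|_{w'}\le2M\le r/8$. Lemma~\ref{lem:hess} with $r/2$ shows that the Hessian of $\Psi+sh$ at $w'$ is bounded below by $r/64-M\ge r/128$ in the norm at $w$.

The implicit function theorem gives a path $w_s$ of critical points, starting at $w$, with
\[
 \|\dot w_s\|_w\le\frac{128}r\|\nabla h(w_s)\|_w\le\frac{128}r\bigl(\|\nabla h(w)\|_w+M\|w_s-w\|_w\bigr).
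\]
Hence $\|w_s-w\|_w\le256\|\nabla h(w)\|_w/r\le1/8$, and the path continues to $s=1$. The critical value has $s$-derivative $h(w_s)$, and $|h(w_s)-h(w)|\le512\|\nabla h(w)\|_w^2/r$.
\end{proof}

\section{Exchanging one row}\label{sec:row}

\begin{proposition}[The cost of one row]\label{prop:row}
There is $r_1=r_1(m)$ with the following property. Fix a nonempty $J$, the rows outside $J$, and $b\in\HH$ with $\im b\succeq r_1(\im u_J(b))^{-1}$. For $i\in J$ put $\Delta_i=\im\bigl(\Phi_{J\setminus\{i\}}(b)-\Phi_J(b)\bigr)$, a function of $x_i$. Then
\[
 |\Delta_i|\le C,\qquad \sum_{i\in J}\bigl(|\E\Delta_i|+\E\Delta_i^2\bigr)\le C\kappa .
\]
\end{proposition}
\begin{proof}
Let $w=(u,v)$ be the critical point of $\Psi=\Psi_J$, and let $G=G(w)$. By \eqref{eq:grad},
\begin{equation}\label{eq:atcrit}
 -\im\tr_NG=U,\qquad -\im\tr_JG\preceq V,\qquad V\succeq\im b\succeq r_1U^{-1}.
\end{equation}

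\emph{Step 1: tests common to all rows.}
Put $Y=[(U,V)]$ and $Z=[(V^{-1},U^{-1})]$. Let $\mathcal T$ consist of
\[
 T_0=Y^{1/2}GZ^{1/2},\qquad T_1=Z^{1/2}GY^{1/2},\qquad Y^{1/2}G[\delta]GZ^{1/2},
\]
where $\delta$ runs over an orthonormal basis for $\|\cdot\|_w$. By \eqref{eq:ward} and \eqref{eq:atcrit}, both $\|T_0\|_2^2$ and $\|T_1\|_2^2$ are at most $\Tr Z(-\im G)\le2m$. The other members equal $(Y^{1/2}GY^{1/2})[\hat\delta]T_0$, so they obey the same bound. None of them depends on a row in $J$. Choose $c_1=c_1(m)>0$ so small that the numbers
\[
 \eps_i=c_1\Bigl(\frac1{|J|}+\sum_{T\in\mathcal T}\|E_i^*TE_i\|_2^2\Bigr)
 \qquad\text{satisfy}\qquad 2m\sum_{i\in J}\eps_i\le1 .
\]
Write $\Xi_i(T)=\bx_i^*T\bx_i-\tr_NT$. Let $\zeta_i=(\zeta_{ij})_j$ list the real and imaginary parts of all entries of
\[
 E_i^*T\bx_i,\qquad \bx_i^*TE_i,\qquad \sqrt{\eps_i}\,\Xi_i(T)\qquad(T\in\mathcal T).
\]
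It has $O(1)$ coordinates. Those of the first two kinds are centered, and isotropy gives $\sum_i\E\zeta_{ij}^2\le2m$, so \eqref{eq:second} applies. Those of the third kind have the form in \eqref{eq:kappa}, with $c_i=\sqrt{2m\eps_i}$. Taking real and imaginary parts of $\zeta/(\zeta+\ii)$, we obtain for every $j$
\begin{equation}\label{eq:zeta}
 \sum_{i\in J}\Bigl(\E\frac{\zeta_{ij}^2}{1+\zeta_{ij}^2}+\Bigl|\E\frac{\zeta_{ij}}{1+\zeta_{ij}^2}\Bigr|\Bigr)\le C\kappa .
\end{equation}

\emph{Step 2: a deterministic comparison.}
Fix $i$ and drop it from $E_i,\bx_i,\Xi_i,\eps_i,\zeta_i$. Put $g=E^*GE$ and $\mathbf g=(0,g)$. By \eqref{eq:ward}, the definition of $\eps$ and \eqref{eq:atcrit},
\begin{equation}\label{eq:g}
 \|U^{1/2}gU^{1/2}\|\le1,\qquad \|U^{1/2}gV^{-1/2}\|_2\le C\sqrt\eps,\qquad \|\mathbf g\|_w\le C\sqrt{\eps/r_1}.
\end{equation}
Take $r_1$ large enough that $\|\mathbf g\|_w\le1/4$.

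Let $D=\Psi_{J\setminus\{i\}}-\Psi$. The two matrices whose logarithms appear in $D$ have the same compression to $(\operatorname{ran}E)^\perp$, and both Schur complements belong to $\HH$. Hence $|\im D|\le m\pi$ on $\HH^2$. The first two derivatives of $D$ are therefore $O(1)$ on $\BB_{3/4}$.

Let $\sigma(w')=\partial_v\Psi(w')=u'+\tr_NG(w')$, so that $\sigma(w)=0$. Apply \eqref{eq:harnack} to $-\tr_NG(w')$. It shows that $U^{-1/2}\sigma U^{-1/2}$ and its first derivative are $O(1)$ on $\BB_{3/4}$. For $w'\in\BB_{3/4}$ let $G'_{N}$ be the compression of $G(w')$ to the third summand. Then
\begin{equation}\label{eq:gg}
 |\nabla^2\Psi(w')[\mathbf g,\mathbf g]|=|\Tr(G'_Ng)^2|
 \le\|V^{1/2}G'_NU^{-1/2}\|_2^2\,\|U^{1/2}gV^{-1/2}\|^2\le C\eps .
\end{equation}
Here $m\times m$ matrices are tensored with $I_N$. The first factor is bounded because $V\preceq4\im v'$, so that \eqref{eq:ward} bounds it by $4\tr U^{-1}(-\im\tr_NG(w'))\le C$.

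On $\BB_{1/2}$ define $h(w')=\Psi_{J\setminus\{i\}}(w'+\mathbf g)-\Psi(w')$. Taylor's formula and \eqref{eq:gg} give
\begin{equation}\label{eq:h}
 h(w')=D(w'+\mathbf g)+\tr g\sigma(w')+\varrho(w'),\qquad |\varrho|\le C\eps,
\end{equation}
with $\varrho$ holomorphic. By \eqref{eq:g}, $\im h=O(1)$ on $\BB_{1/2}$. Lemma~\ref{lem:perturb} thus applies with $M=O(1)$, once $r_1$ is large. The point $w_1+\mathbf g\in\HH^2$ is critical for $\Psi_{J\setminus\{i\}}$. By Lemma~\ref{lem:crit},
\begin{equation}\label{eq:compare}
 |\Phi_{J\setminus\{i\}}(b)-\Phi_J(b)-h(w)|\le\|\nabla h(w)\|_w^2 .
\end{equation}
In particular $|\Delta_i|\le C$ for every value of the row.

\emph{Step 3: expansion for small $\zeta$.}
Passing from $\Psi$ to $\Psi_{J\setminus\{i\}}$ adds $E\bx^*+\bx E^*-Eu'E^*$ to the matrix. Put $G'=G(w')$. The determinant lemma gives
\[
 e^{D(w')}=\det\begin{pmatrix}I+\bx^*G'E-u'E^*G'E&\bx^*G'\bx-u'E^*G'\bx\\E^*G'E&I+E^*G'\bx\end{pmatrix}.
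\]
Adding $u'$ times the second block row to the first, we get $e^{D(w')}=\det\mathcal D(w')$, where
\[
 \mathcal D(w')=\begin{pmatrix}I+\bx^*G'E&\Xi(G')+\sigma(w')\\E^*G'E&I+E^*G'\bx\end{pmatrix}.
\]
Conjugation by $\diag(\sqrt\eps\,V^{1/2},U^{1/2})$ turns $\mathcal D(w)$ into
\begin{equation}\label{eq:conj}
 \begin{pmatrix}I+\bx^*T_0E&\sqrt\eps\,\Xi(T_0)\\ \eps^{-1/2}E^*T_0E&I+E^*T_0\bx\end{pmatrix}
 =\begin{pmatrix}I&0\\ \eps^{-1/2}E^*T_0E&I\end{pmatrix}+O(|\zeta|).
\end{equation}
The lower left block is $O(1)$ and does not depend on the row. Assume $|\zeta|\le c_0$ for a small $c_0=c_0(m)$. Then
\begin{equation}\label{eq:value}
 D(w)=\lambda(\zeta)+O(|\zeta|^2),
\end{equation}
where $\lambda$ is a linear form with bounded coefficients that do not depend on the row. To check the branch of the logarithm, add $s(E\bx^*+\bx E^*)-s^2EuE^*$ instead, for $0\le s\le1$. The imaginary part stays positive, and \eqref{eq:conj} holds along this path.

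Next we compute $\nabla D(w)[\delta]=\tr(\mathcal D^{-1}\dot{\mathcal D})$ for a basis vector $\delta$. After the same conjugation, the part of $\dot{\mathcal D}$ produced by $\dot G=-G[\delta]G$ is
\[
 \begin{pmatrix}0&0\\O(1)&0\end{pmatrix}+O(|\zeta|),
\]
by the choice of $\mathcal T$. By \eqref{eq:conj} it contributes $O(|\zeta|)$ to the trace. The remaining part is $\dot\sigma$ in the upper right block. With $p=E^*G\bx$ and $p'=\bx^*GE$, block inversion shows that it contributes $-\tr\gamma\dot\sigma$, where
\[
 \gamma=\bigl(I+p-g(I+p')^{-1}\Xi(G)\bigr)^{-1}\,g\,(I+p')^{-1}.
\]
By \eqref{eq:conj},
\[
 U^{1/2}\bigl(p-g(I+p')^{-1}\Xi(G)\bigr)U^{-1/2}=O(|\zeta|).
\]
Also $U^{-1/2}p'U^{1/2}=\bx^*T_1E=O(|\zeta|)$. Together with \eqref{eq:g}, these give $U^{1/2}(\gamma-g)U^{1/2}=O(|\zeta|)$. Since $U^{-1/2}\dot\sigma U^{-1/2}=O(1)$, we conclude that
\begin{equation}\label{eq:cancel}
 \|\nabla D(w)+\nabla(\tr g\sigma)(w)\|_w\le C|\zeta| .
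\end{equation}

This cancellation is the purpose of the shift by $\mathbf g$. By \eqref{eq:g}, \eqref{eq:h}, \eqref{eq:cancel} and Cauchy's estimate for $\varrho$, we have $\|\nabla h(w)\|_w\le C(|\zeta|+\sqrt\eps)$. Moreover $\nabla(\tr g\sigma)(w)[\mathbf g]=\nabla^2\Psi(w)[\mathbf g,\mathbf g]=O(\eps)$ by \eqref{eq:gg}. Hence
\[
 h(w)=D(w)+\nabla D(w)[\mathbf g]+O(\eps)=D(w)+O(|\zeta|\sqrt\eps+\eps).
\]
Now \eqref{eq:compare} and \eqref{eq:value} yield $\Delta_i=\im\lambda(\zeta)+O(|\zeta|^2+\eps)$ for $|\zeta|\le c_0$.

\emph{Step 4: summation.}
For $|\zeta_i|>c_0$ we use $|\Delta_i|\le C$. Thus, for every value of the row,
\[
 \Delta_i=\sum_j\lambda_{ij}\frac{\zeta_{ij}}{1+\zeta_{ij}^2}+O\Bigl(\eps_i+\sum_j\frac{\zeta_{ij}^2}{1+\zeta_{ij}^2}\Bigr),
\]
with bounded real $\lambda_{ij}$ independent of $x_i$. The expression inside $O(\cdot)$ also bounds $\Delta_i^2$, up to a constant. Take expectations, and use \eqref{eq:zeta} and $\sum_i\eps_i\le1\le\kappa$.
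\end{proof}

\section{Comparison at all scales}\label{sec:scales}
Now take $A=A_0+\eps+\ii\eps^2$ with $\eps>0$. As $\eps\downarrow0$,
\begin{equation}\label{eq:limit}
 \im\Phi_\varnothing(0)\to\pi\NN(A_0+\XX),\qquad \im\Phi_{[d]}(0)\to\pi\NN(A_0+\XX^{\rm f}).
\end{equation}
We choose a spectral parameter adapted to the free model and bound the cost of removing it.

\begin{lemma}[The adapted spectral parameter]\label{lem:center}
If $0<r<N$, there is an $m\times m$ matrix $y\succ0$ with $\im u_{[d]}(\ii y)=ry^{-1}$.
\end{lemma}
\begin{proof}
Let $0\preceq y\preceq M$. Put $H=A_0+\eps+\XX^{\rm f}$ and $W=\eps^2+[(0,y)]$. Then
\[
 -\im(H+\ii W)^{-1}=(W+HW^{-1}H)^{-1}\succeq(M+M_0)^{-1},\qquad M_0=\eps^2+\eps^{-2}\|H\|^2 .
\]
Hence $r(\im u_{[d]}(\ii y))^{-1}\preceq(r/N)(M+M_0)\preceq M$ when $M$ is large. Apply Brouwer's theorem to $y\mapsto r(\im u_{[d]}(\ii y))^{-1}$.
\end{proof}

The next lemma is a version of the Helffer--Sj\"ostrand estimate with a first-order correction.

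\begin{lemma}[Removing the parameter]\label{lem:remove}
For any $J$ and $y\succ0$ put $a=y^{1/2}u_J(\ii y)y^{1/2}$. Then
\[
 |\im\Phi_J(0)-\im\Phi_J(\ii y)-\re\tr a|\le\tfrac\pi2\im\tr a .
\]
\end{lemma}
\begin{proof}
The function $\varphi(z)=\tr y\,u_J(zy)$ maps the upper half-plane into itself, and $\varphi(\ii)=\tr a$. The quantity inside the absolute value is $\int_0^1\re(\varphi(\ii s)-\varphi(\ii))\dd s$. In terms of the Nevanlinna measure $\nu$ of $\varphi$, it equals
\[
 \int_{x\ne0}\Bigl(\arctan\frac1x-\frac{x}{1+x^2}\Bigr)\nu(\mathrm dx).
\]
The integrand has modulus at most $(\pi/2)(1+x^2)^{-1}$. Indeed, with $|x|=\cot\theta$, the ratio $(\theta-\sin\theta\cos\theta)/\sin^2\theta$ increases to $\pi/2$ on $(0,\pi/2]$. Finally $\int(1+x^2)^{-1}\dd\nu\le\im\varphi(\ii)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:finite}]
Let $r=C'(\Lambda+t)$, where $C'=C'(m)\ge12r_1$ will be chosen large. If $r\ge N$, deleting the third summand shows that the two counts differ by at most $mN\le mr$. So assume $r<N$, and take the deterministic matrix $y$ from Lemma~\ref{lem:center}.

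Start from $J_d=[d]$. Obtain $J_{k-1}$ from $J_k$ by removing a uniform label, independently of $X$. Let $\E_k$ be conditional expectation given $J_d,\dots,J_k$ and the rows outside $J_k$. Put
\[
 a_k=y^{1/2}u_{J_k}(\ii y)y^{1/2},\qquad\text{so that}\qquad \im a_d=rI .
\]
As $k$ decreases from $d$ to $0$, follow $2m^2+1$ real processes: $\im(\Phi_{J_k}-\Phi_{J_d})(\ii y)$, and the real and imaginary parts of the entries of $a_k-a_d$. Stop all of them as soon as one exceeds $r/(4m)$ in modulus. Before stopping, $\|a_k-a_d\|\le r/2$, and so $\im u_{J_k}(\ii y)\succeq(r/2)y^{-1}$.

Let $\omega$ be a matrix unit or $\ii$ times a matrix unit, and put $b(z)=\ii y+zy^{1/2}\omega y^{1/2}$. Then $b(z)\in\HH$ for $|z|<1$. For $|z|\le1/2$, before stopping, \eqref{eq:harnack} gives
\[
 \im b(z)\succeq y/2,\qquad \im u_{J_k}(b(z))\succeq(r/6)y^{-1}.
\]
Thus $\im b(z)\succeq(r/12)(\im u_{J_k}(b(z)))^{-1}$, and Proposition~\ref{prop:row} applies at all these points. The entries of $a_k$ are averages of the values it controls, because Cauchy's formula gives
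\[
 \im\tr\omega a_k=-\frac2\pi\int_0^{2\pi}\im\Phi_{J_k}\bigl(b(e^{\ii\theta}/2)\bigr)\cos\theta\dd\theta .
\]
The removed label is uniform among $k$ labels whose rows are still unexposed. Consequently the increment $\Delta$ of each stopped process from $k$ to $k-1$ satisfies
\[
 |\Delta|\le C,\qquad |\E_k\Delta|+\E_k\Delta^2\le C\min(1,\kappa/k).
\]
It follows that $\E_ke^{\pm\Delta}\le\exp(C\min(1,\kappa/k))$. Since $\sum_{k\le d}\min(1,\kappa/k)\le\Lambda$, Markov's inequality bounds the probability of stopping by
\[
 (4m^2+2)\exp\bigl(C\Lambda-r/(4m)\bigr).
\]
As $\Lambda\ge1$, this is at most $e^{-t}$ when $C'$ is large.

If no stopping occurs, then $|\im(\Phi_\varnothing-\Phi_{[d]})(\ii y)|\le r/(4m)$ and $\|a_0-a_d\|\le r/2$. Apply Lemma~\ref{lem:remove} to $J=\varnothing$ and to $J=[d]$. It gives
\[
 |\im\Phi_\varnothing(0)-\im\Phi_{[d]}(0)|\le\frac r{4m}+\frac{mr}2+\frac\pi2\cdot\frac{5mr}2\le5mr .
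\]
Neither this bound nor its probability depends on $\eps$. Let $\eps\downarrow0$ and use \eqref{eq:limit} and Fatou's lemma.
\end{proof}

\section{The row criterion}\label{sec:criterion}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Assume (a). In \eqref{eq:kappa}, at most $d/q^2$ labels have $|c_i|>q/\sqrt d$. Every other label contributes at most $q\eps+\PP(|\xi_i(T)|>\eps\sqrt d)$. Hence $\limsup\kappa/d\le q^{-2}+q\eps$ for all $q,\eps>0$, and so $\Lambda=o(d)$. Theorem~\ref{thm:finite} gives (b). Corollary~\ref{cor:K} with $t=2\log d$ and the Borel--Cantelli lemma give (c).

Clearly (c) implies (d). So does (b), by \eqref{eq:lin} at a fixed large number of quantiles.

Assume (d), and fix a sequence of tests $T$ with $\|T\|_2\le1$. Let $\Pi$ project onto a set $I$ of labels. Write $H(X)=H'+H''$, where $H'$ is the diagonal part. Its entries on $I$ are $\xi_i(T)/\sqrt d$. Independence and isotropy for $H''$, and the circular moment formula for $H(\Xf)$, give
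\[
 \E\|H''\|_2^2\le|I|^2/d,\qquad \Tr H(\Xf)^2\le|I|^2/d .
\]
Let $n_s(H)=\Tr\mathbf 1_{(s,\infty)}(|H|)$. Weyl's inequality and (d) yield
\[
 \E n_{3\eps}(H')\le\E n_{2\eps}(H(X))+\E n_\eps(H'')
 \le n_\eps(H(\Xf))+\E n_\eps(H'')+o(d)\le\frac{2|I|^2}{\eps^2d}+o(d).
\]
Partition $[d]$ into $q$ sets of size at most $2d/q$ and add these bounds:
\begin{equation}\label{eq:necessity}
 \frac1d\sum_i\PP\bigl(|\xi_i(T)|>3\eps\sqrt d\,\bigr)\le\frac8{q\eps^2}+o(1).
\end{equation}
Let $d\to\infty$ and then $q\to\infty$. The sequence $T$ was arbitrary, so (a) follows.

The proof of \eqref{eq:necessity} uses (d) only for the given $T$. Take $T=P/\sqrt p$ with $p=\rank P\ge ad$. Then $\|Px_i\|^2/p\to1$ in probability for a uniform label $i$. These variables are nonnegative with mean one, so they converge in $L^1$. Thus (d) for such $T$ implies \eqref{eq:pc}.

Conversely, assume \eqref{eq:pc} and $N=O(d)$. We use the layer argument of \cite[Section~2]{Zhao}. Splitting a projection into pieces of rank between $d/10$ and $d/4$ extends \eqref{eq:pc} to all ranks at least $ad$. For $T\succeq0$ with $\|T\|_2\le1$, write $T=\int_0^\infty P_s\dd s$ with $P_s=\mathbf 1_{(s,\infty)}(T)$. On layers of rank below $ad$ use $\E|\xi_i(P_s)|\le2\rank P_s$. Their total is at most twice the sum of the $\lceil ad\rceil$ largest eigenvalues of $T$. The other layers contribute $o(1)\tr T$ on average over $i$. Hence
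\[
 \frac1d\sum_i\E|\xi_i(T)|\le2\sqrt{\lceil ad\rceil}+o(1)\sqrt N .
\]
Apply this to the positive and negative parts of a Hermitian test, and let $a\downarrow0$. This proves \eqref{eq:qc}. For real rows only the real symmetric part of $T$ matters, so real projections suffice.
\end{proof}

The last equivalence needs $N=O(d)$. Let $N/d\to\infty$, and multiply standard Gaussian rows by $(1\pm\delta)^{1/2}$ with independent fair signs, where $\delta=(d/N)^{1/4}$. Then \eqref{eq:pc} holds, but $T=I/\sqrt N$ violates \eqref{eq:qc}. The theorem of \cite{Zhao} allows rows of unbounded length under \eqref{eq:pc} alone. There is no conflict, since a real skew kernel has $x_i^{\mathsf T}Kx_i=0$. That case of \cite{Zhao} is not contained in our results.

\section{Examples and sharpness}\label{sec:examples}
Condition \eqref{eq:var} holds with $\kappa_0=O(\mu)$ if the coordinates of each row are four-wise independent with fourth moments at most $\mu$. For real rows with Poincar\'e constant $c_{\rm P}$ it holds with $\kappa_0=4c_{\rm P}$. For log-concave rows this is $O(\log N)$ by \cite{Klartag}. Independent sparse signs of density $p\ge1/d$ have $\kappa_0=O(1/p)$, so \eqref{eq:K} with $n=d$ gives the rate $\log(edp)/(dp)$.

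Means and a common covariance can be absorbed into the coefficients. Several independent matrices of the same width are row blocks of one matrix. Coefficients independent of $X$ may be random, by conditioning; this covers independent radial multipliers with no moments.

\begin{corollary}[Rigidity, resolvents and rank]\label{cor:local}
Assume \eqref{eq:var}, and fix $m,k,q\ge1$. There is $C_*=C_*(m,k,q,\kappa_0)$ such that for $d\ge2$ each of the following holds with probability at least $1-d^{-q}$.
\begin{enumerate}[label=\textup{(\roman*)}]
\item For a self-adjoint $d\times d$ expression $H$ of length $m$, simultaneously for all intervals $I$,
\[
 |\Tr\mathbf 1_I(H(X))-\Tr\mathbf 1_I(H(\Xf))|\le C_*\log d .
\]
\item For such $H$, nonreal $z_1,\dots,z_k$ and deterministic contractions $B_1,\dots,B_k$,
\[
 \Bigl|\Tr\prod_{j=1}^k(H(X)-z_j)^{-1}B_j-\Tr\prod_{j=1}^k(H(\Xf)-z_j)^{-1}B_j\Bigr|\le\frac{C_*\log d}{\prod_j|\im z_j|}.
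\]
\item For an expression $F$ of length $m$ and any size, the rank of $F(X)$ is within $C_*\log d$ of the von Neumann rank of $F(\Xf)$.
\end{enumerate}
\end{corollary}
\begin{proof}
Take $t=q\log d$. The first two statements are \eqref{eq:K} and \eqref{eq:trace}. For the third, use $\rank F=\NN(-F^*F)$, \eqref{eq:lin} and Theorem~\ref{thm:finite}.
\end{proof}

For real rows and a real skew kernel $K$, the matrix $H=Q^{1/2}X(\ii K)X^*Q^{1/2}$ is an expression of length two. Diagonalizing $\ii K$ identifies $H(\Xf)$ with the free reference in \cite[Proposition~1.4]{Zhao}. The spatial responses $\Tr B\,s^2H^2(I+s^2H^2)^{-1}$ and the overlaps between independent samples studied there are traces of bounded expressions. So \eqref{eq:trace} applies to them at each scale $s$. It applies equally after adding an arbitrary Hermitian matrix to $H$, and to polynomials in several such matrices.

The logarithm in \eqref{eq:K} cannot be removed. For a square complex Gaussian $X$ we have $\kappa=1$, the matrix $X+X^*$ is GUE, and its free law is semicircular. By \cite[Theorem~1.3]{CFLW}, their Kolmogorov distance is $(1+o(1))\log d/(\pi d)$ in probability.

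Nor can the factor $\kappa$ be reduced. Let $N=d$ and $1\le k\le d$. Delete each complex Gaussian row independently with probability $\delta=k/(2d)$, and divide the others by $\sqrt{1-\delta}$. Then
\[
 \Var(x_i^*Tx_i)=\frac{\|T\|_2^2+\delta(\tr T)^2}{1-\delta}\le(2+k)\|T\|_2^2 ,
\]
so $\kappa\le k+2$. The expected corank of $X$ is at least $k/2$, whereas $\Xf$ has full rank.

\section*{Declaration of AI Use}
The arguments and the text of this paper were produced by an AI system.

\end{document}
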